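\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\oR}{\mathbb{R}}
\newcommand{\T}{^{\sf T}}
\newcommand{\statement}[2]{%
\begin{equation}\label{#1}\parbox{0.86\textwidth}{#2}\end{equation}}
\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF THE STRONG ARNOLD PROPERTY\\[1mm]
FOR 4-CONNECTED FLAT GRAPHS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\small
{\bf Abstract.}
Let $M$ be a real symmetric matrix with exactly one negative eigenvalue, whose
off-diagonal entries are negative on the edges of a 4-connected flat graph and
zero elsewhere. Schrijver and Sevenster proved that $M$ has the Strong Arnold
Property. We give a short proof, by looking at the support of a matrix $X$ that
violates the property. A disconnected support gives a $K_{4,4}$ minor. A
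connected support gives a matrix of corank at least 5, against a bound of
Lov\'asz and Schrijver.
}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph. A {\em well-signed $G$-matrix} is a real
symmetric $V\times V$ matrix $M$ whose off-diagonal entry $M_{ij}$ is negative
for $ij\in E$ and zero for $ij\notin E$. We write $\lambda^-(M)$ for the number
of negative eigenvalues of $M$, counted with multiplicity, and call
$\dim\ker(M)$ its {\em corank}. The matrix $M$ has the {\em Strong Arnold
Property} if $X=0$ is the only real symmetric solution of
\begin{equation}\label{sap}
MX=0,\qquad X_{ij}=0\ \text{ if $i=j$ or $ij\in E$.}
\end{equation}
Let $\kappa(G)$ be the largest corank of a well-signed $G$-matrix $M$ with
$\lambda^-(M)=1$. Admitting only matrices with the Strong Arnold Property gives
the minor-monotone parameter $\mu(G)$ of Colin de Verdi\`ere \cite{CdV}; see
\cite{HLS} for a survey.

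A graph is {\em flat} if it has an embedding in $\oR^3$ in which each circuit
bounds a disk whose interior avoids the graph. By Robertson, Seymour, and Thomas
\cite{RST} and Lov\'asz and Schrijver \cite{LS}, the flat graphs are exactly
those with $\mu(G)\leq 4$.

For some graphs, every well-signed matrix with one negative eigenvalue has the
Strong Arnold Property. Van der Holst \cite{H96,H10} showed this for 2-connected
outerplanar and for 3-connected planar graphs, and Schrijver and Sevenster
\cite{SS} for 4-connected flat graphs. The purpose of this note is to give a
simpler proof of the latter theorem.

The proof in \cite{SS} studies the nullspace embedding of $G$ by cutting it with
hyperplanes. It uses Menger's theorem to exclude unions of two hyperplanes,
builds auxiliary matrices on circuits in order to find a configuration of four
planes, and treats coranks 3 and 4 separately. We need none of these steps.
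Instead we ask whether the support of a solution $X$ of \eqref{sap} is
connected. If it is not, one test vector settles the matter, whatever the rank
of $X$. If it is, the auxiliary matrices can be read off from $M$: they are
principal submatrices with a changed diagonal.

Several ideas come from earlier work. From \cite{SS} we keep the use of a
quadric and of $K_{4,4}$, and the idea that two planes meeting only in $0$ yield
two negative eigenvalues, and then a larger corank by a continuity argument.
The test vector is that of van der Holst \cite{H95} (cf.\ \cite[Section
2.5]{HLS}). Connectivity has been tied to the Strong Arnold Property before for
small nullspaces \cite{H10}. In particular, for corank 2, Kalu\v{z}a and Koval
\cite{KK} show that a violation forces a disconnected support with at least four
components, and Alon and Goresky \cite[Theorem 7.9]{AG} find, in a connected
support, an edge on which a two-dimensional eigenspace has rank 2.

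\section{The Strong Arnold Property and supports}

We use three known results, all of which are also used in \cite{SS}. The first
is the Perron--Frobenius theorem:
\statement{pf}{if $G$ is connected, the least eigenvalue of a well-signed
$G$-matrix is simple and has a positive eigenvector; so such a matrix has a
negative eigenvalue whenever its corank is at least 2.}
The other two, from \cite{RST} and \cite{LS} respectively, concern flat graphs:
\statement{minor}{a flat graph has no $K_{4,4}$ minor;}
\statement{bound}{if $G$ is 4-connected and flat, then $\kappa(G)\leq 4$.}

For $K\subseteq V$, let $G[K]$ be the induced subgraph, $M[K]$ the principal
submatrix, and $N(K)$ the set of vertices outside $K$ with a neighbour in $K$.
Lines and planes are linear subspaces, and $\langle\ldots\rangle$ denotes linear
span. In the next two sections we assume:
\statement{setup}{$G$ is connected, $M$ is a well-signed $G$-matrix with
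$\lambda^-(M)=1$, $X$ is a nonzero symmetric solution of \eqref{sap}, and
$W\subseteq V$ is the set of indices of the nonzero rows (equivalently, columns)
of $X$.}
We call $W$ the {\em support} of $X$.

\section{Disconnected supports}

\begin{proposition}\label{disconnected}
Assume \eqref{setup}, and let $G[W]$ have components $W_1,\ldots,W_m$ with
$m\geq 2$. Then $N(W_1)=\cdots=N(W_m)$ and $m\geq 4$.
\end{proposition}

\begin{proof}
Let $\pi$ be a positive eigenvector for the negative eigenvalue of $M$. The
restriction of any column of $X$ to $W_a$ lies in $\ker(M[W_a])$, and some such
restriction is nonzero. So the least eigenvalue $\theta_a$ of $M[W_a]$ satisfies
$\theta_a\leq 0$. Let $z_a$ be a positive eigenvector of $M[W_a]$ for
$\theta_a$, extended by zeros to $V$ and scaled so that $\pi\T z_a=1$.

For $a\neq b$, the vector $z:=z_a-z_b$ is orthogonal to $\pi$, and
\[
z\T Mz=\theta_a\|z_a\|^2+\theta_b\|z_b\|^2\leq 0.
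\]
Since $\lambda^-(M)=1$, this forces $Mz=0$, and hence $\theta_a=\theta_b=0$.
Thus $Mz_a$ is negative on $N(W_a)$ and zero elsewhere, and likewise for $b$.
Now $Mz_a=Mz_b$ gives $N(W_a)=N(W_b)$.

As $\theta_a=0$ is a simple eigenvalue of $M[W_a]$ for each $a$, every column of
$X$ is a linear combination of $z_1,\ldots,z_m$. Since $X$ is symmetric,
$X=\sum_{a,b}C_{ab}z_az_b\T$ for a nonzero symmetric $m\times m$ matrix $C$.
The diagonal of $C$ is zero, because that of $X$ is. The row sums of $C$ are
zero, because $XM=0$ implies $X\pi=0$. For $m=2$ this gives $C_{12}=0$, and for
$m=3$ it gives $C_{12}=-C_{13}=C_{23}=-C_{12}$. In both cases $C=0$, so
$m\geq 4$.
\end{proof}

\section{Connected supports}

Recall the two rulings of a quadric of signature $(2,2)$. As a model, take the
determinant on the space of real $2\times 2$ matrices. Its zero set $Q$ consists
of the matrices $ab\T$ with $a,b\in\oR^2$. We get a plane on $Q$ by fixing
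$a\neq 0$ and varying $b$, or the other way round. There are no other planes on
$Q$, since $\det(ab\T+cd\T)=\det(a,c)\det(b,d)$. Therefore
\statement{rulings}{the planes on $Q$ form two families; each nonzero point of
$Q$ lies on exactly one plane of each family, and two planes from different
families meet in a line.}

\begin{proposition}\label{connected}
Assume \eqref{setup}, and let $G[W]$ be connected. Then $\kappa(G)\geq 5$.
\end{proposition}

\begin{proof}
Suppose $\kappa(G)\leq 4$. Let $u_i$ be the $i$th column of $X$, and let $L$ be
the column space. As $L\subseteq\ker(M)$, we have $\dim L\leq 4$. The formula
$B(Xy,Xz):=y\T Xz$ defines a nondegenerate symmetric bilinear form on $L$, and
\begin{equation}\label{balance}
B(u_i,u_j)=X_{ij},\qquad \sum_{k\in V}M_{ik}u_k=0\qquad(i,j\in V).
\end{equation}
If $ij\in E$ and $u_i,u_j$ are linearly independent, call
$\langle u_i,u_j\rangle$ an {\em edge plane}. By \eqref{sap}, $B$ vanishes on
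each edge plane.

\medskip
\noindent{\em Two edge planes meet only in $0$.}
We have $\dim L\geq 2$, since $X$ is nonzero and symmetric with zero diagonal.
So from any $i\in W$ there is a path in $G[W]$ to a vertex $k$ with
$u_k\notin\langle u_i\rangle$. Its first edge leaving $\langle u_i\rangle$ gives
an edge plane containing $u_i$. Hence the edge planes span $L$.

In particular, $B$ vanishes on some plane. So $\dim L=4$ and $B$ has signature
$(2,2)$, and \eqref{rulings} applies to $Q:=\{u\in L\mid B(u,u)=0\}$. Two planes
from different families span only three dimensions. Hence one family contains
two distinct edge planes $P$ and $P'$, and then $P\cap P'=\{0\}$.

\medskip
\noindent{\em Each of them gives a negative eigenvalue.}
In the subgraph induced by $\{i\in W\mid u_i\in P\}$, let $K$ be a component
containing an edge that spans $P$. Take $i\in K$, and let $R$ be the other plane
on $Q$ through $u_i$. Any neighbour $j\notin K$ of $i$ has $u_j\in R$: either
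$u_j=0$, or $u_j\notin P$ and so $\langle u_i,u_j\rangle=R$. By \eqref{balance},
\[
\sum_{j\in K}M_{ij}u_j=-\sum_{j\notin K}M_{ij}u_j\ \in\ P\cap R=\langle u_i\rangle .
\]
So by changing the diagonal of $M[K]$ we obtain a well-signed $G[K]$-matrix
$A_K$ with $\sum_{j\in K}(A_K)_{ij}u_j=0$ for all $i\in K$. The vectors $u_j$
($j\in K$) span a plane, so $A_K$ has corank at least 2. By \eqref{pf} it has a
negative eigenvalue. In the same way $P'$ gives a set $K'$, disjoint from $K$,
and a matrix $A_{K'}$. Let $A$ be the block diagonal $V\times V$ matrix with
blocks $A_K$, $A_{K'}$, and $0$. Then $\lambda^-(A)\geq 2$ and $AX=0$.

\medskip
\noindent{\em The corank can be raised.}
For each $t\geq 0$, the matrix $M+tA$ is a well-signed $G$-matrix that vanishes
on $L$. Let $f(t)$ be its second smallest eigenvalue on the orthogonal
complement of $L$ in $\oR^V$. Then $f(0)\geq 0$ because $\lambda^-(M)=1$, and
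$f(t)<0$ for large $t$ because $\lambda^-(A)\geq 2$. By continuity, $f(t)=0$ for
some $t\geq 0$. For this $t$, the matrix $M+tA$ has corank at least 5 and at
most one negative eigenvalue, hence exactly one by \eqref{pf}. This contradicts
$\kappa(G)\leq 4$.
\end{proof}

\section{Theorem and proof}

\begin{theorem}[Schrijver and Sevenster \cite{SS}]
If $G$ is a $4$-connected flat graph and $M$ is a well-signed $G$-matrix with
$\lambda^-(M)=1$, then $M$ has the Strong Arnold Property.
\end{theorem}

\begin{proof}
Otherwise there are $X$ and $W$ as in \eqref{setup}. By \eqref{bound} and
Proposition \ref{connected}, $G[W]$ is disconnected. By Proposition
\ref{disconnected}, it has four components $W_1,\ldots,W_4$ with the same
neighbour set $S\subseteq V\setminus W$. As $S$ separates $W_1$ from $W_2$, we
have $|S|\geq 4$. Contracting each $W_a$ to a vertex shows that $G$ has a
$K_{4,4}$ minor, contrary to \eqref{minor}.
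\end{proof}

The same argument works for every $k$-connected graph $G$ ($k\geq 1$) that has
$\kappa(G)\leq 4$ and no $K_{4,k}$ minor. This includes the 3-connected planar
graphs, for which $\kappa(G)\leq 3$ by \cite{H95}.

\end{document}
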